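\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\fdm}{f_{\mathrm{DM}}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\be}{\bar\epsilon}

\begin{document}

\title{The smallest dark photon coupling for millicharged dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sub-percent fraction of millicharged dark matter (DM) can cool the gas at cosmic dawn, and resonant annihilation through a dark photon can produce such a fraction. We determine how small the kinetic mixing can be, for any DM spin, any dark coupling and any number of dark photons heavier than the DM pair. For a given missing-energy yield and relic fraction, and a common DM temperature history, a single narrow resonance leaves the least DM at every earlier time. It is therefore the model least constrained by late energy release. With the COBE/FIRAS limit and a fraction of 0.4\%, DM that is thermally coupled to the plasma needs an effective mixing of at least $1.9\times10^{-7}\,g\,(m/10\,\mathrm{MeV})^{3/4}$, where $m$ is the DM mass and $g$ the number of spin states. A narrow resonance attains this value. We also bound the DM temperature for an arbitrary cross section, including the heating and cooling caused by annihilation, and obtain a lower limit on the mixing that holds through kinetic decoupling.
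\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) has a density $\Omega_D h^2\simeq0.12$ \cite{Planck}, and it is not known whether any part of it interacts with ordinary matter other than by gravity. The 21-cm line from cosmic dawn tests this. EDGES reported an unexpectedly deep absorption feature \cite{EDGES}, which could point to gas cooled by DM \cite{Barkana}. SARAS~3 did not confirm the profile \cite{SARAS}. We use the anomaly only to select the parameter range.

The cooling can be provided by a fraction $\fdm$ of DM with charge $\eta e$, where $\eta\lesssim10^{-4}$, and with mass $m\sim10$--80~MeV \cite{Munoz,Berlin}. The cosmic microwave background (CMB) requires $\fdm\lesssim0.004$, which favors $m\lesssim35$~MeV, and the cooling requires $\eta\gtrsim6\times10^{-7}\,m/\mathrm{MeV}$ \cite{Kovetz}. Annihilation through the millicharge alone leaves too much DM \cite{Berlin,Creque}. Among the proposed remedies are annihilation into neutrinos \cite{Chu}, dark recombination \cite{Vanzan}, and the subject of this paper, a dark photon $A'$ \cite{Holdom} with $\xi=m_{A'}/2m$ slightly above 1 \cite{Jia}. Jia \cite{Jia} derived the required kinetic mixing $\epsilon$ for scalar and vector DM at $\xi=1.16$, 1.1 and 1.04. It falls as $\xi\to1$, so one needs to know where the parameter space ends.

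This question has been studied one model at a time. Feng and Smolinsky \cite{Feng}, assuming kinetic equilibrium, found a floor for scalar DM that depends on the dark coupling, and no floor for fermions. Later work included kinetic decoupling \cite{Duch,Belanger}, subdominant fractions \cite{Bernreuther}, two resonances \cite{Rizzo}, and photodisintegration \cite{Braat}. Closest to our analysis, B\'elanger \emph{et al.} \cite{Belanger} used CMB spectral distortions to exclude part of the resonant region for GeV-scale scalar DM. These studies leave open whether another line shape, or a set of resonances, can work with a smaller coupling.

Here we optimize over all line shapes. We show that a single narrow resonance is the best case and obtain the floor in closed form. The floor does not depend on the dark coupling and applies to fermions as well as bosons. We then remove the assumption of kinetic equilibrium, at the price of a weaker bound.

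\section{Interactions and transitions}

Let the massive mediators couple to the standard model by
\begin{equation}
\mathcal L_{\rm int}=e\sum_i\epsilon_iA'_{i\mu}J^\mu_{\rm em}.
\end{equation}
The DM consists of equal numbers of $\chi$ and $\bar\chi$, each with $g$ spin states. Its couplings to the $A'_i$ are arbitrary. We make three assumptions.
\begin{enumerate}
\item No other dark state is lighter than $2m$, and the DM is depleted by pair annihilation through $J_{\rm em}$.
\item The expansion history is standard, and at $T_0=m/10$ the DM density is at least its equilibrium value.
\item The DM velocities are Maxwellian, with a temperature $T_\chi$ that may differ from the photon temperature $T$.
\end{enumerate}
The third assumption is the usual one \cite{Aarssen,Belanger,Braat}. On a resonance, self-scattering is faster than annihilation by the ratio $\Gamma_{\rm inv}/\Gamma_{ee}$ of the partial widths.

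To second order in the mixing, the dark sector enters through one positive measure in the pair mass $M\ge2m$,
\begin{equation}
dW=\frac{\sigma(e^+e^-\to\chi\bar\chi)}{4\pi^2\alpha}\,dM^2 .
\end{equation}
A narrow dark photon with invisible branching ratio $B_{\rm inv}$ has $dW=\epsilon^2B_{\rm inv}\delta(M-m_{A'})dM$. By Lorentz invariance and current conservation, any missing-energy rate equals the rate for a dark photon of mass $M$ and unit mixing, integrated against $dW$. In electron fixed-target searches \cite{NA64,LDMX} that rate falls roughly as $M^{-2}$, so we define the effective mixing
\begin{equation}
\be^{\,2}=\int(2m/M)^2\,dW .\label{eq:eff}
\end{equation}
For one narrow dark photon, $\be^{\,2}=\epsilon^2B_{\rm inv}/\xi^2\le\epsilon^2$.\footnote{The proofs hold with the power 2 replaced by any power from 0 to 17, and the floor is unchanged. The integral may be cut off at any mass too large to be reached thermally at $T_0$.}

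Detailed balance relates annihilation to production, as in Ref.~\cite{Birkedal}. Neglecting $m_e$, the thermal average \cite{Gondolo} is
\begin{equation}
\langle\sigma v\rangle=\frac{2\pi^2\alpha\int dW\,M^3K_1(M/T_\chi)}{g^2m^4T_\chi K_2^2(m/T_\chi)} .
\end{equation}
We use its nonrelativistic form, which is also an upper bound on it:
\begin{equation}
\langle\sigma v\rangle=\frac{16\pi^{3/2}\alpha\,\be^{\,2}}{g^2m^2}
\Big(\frac{m}{T_\chi}\Big)^{3/2}\big\langle\varphi\,e^{-E/T_\chi}\big\rangle_W .\label{eq:sv}
\end{equation}
Here $E=M-2m$ and $\varphi=(1+E/2m)^{9/2}$. The brackets $\langle\cdots\rangle_W$ denote the average with the probability measure $(2m/M)^2dW/\be^{\,2}$. For $T_\chi\le T_0$ one has $\varphi e^{-E/T_\chi}\le1$. Muon and hadron channels open only where this factor is below $10^{-2}$, and we omit them.

Let $F=2mn_\chi/(s\zeta)$ be the running DM fraction, where $s$ is the entropy density and $\zeta=0.437$~eV is the observed value of $\rho_D/s$. Its value at recombination is $\fdm$. With a prime for $d/dN$, where $N$ is the logarithm of the scale factor, the Boltzmann equation reads
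\begin{align}
F'&=-\lambda\,(F^2-F_{\rm eq}^2),\label{eq:boltz}\\
\lambda&=K\,\frac{G}{G_0}\,T\,T_\chi^{-3/2}\big\langle\varphi\,e^{-E/T_\chi}\big\rangle_W .\label{eq:lam}
\end{align}
We have written $s/H=\sqrt{\pi/45}\,G\,m_{\rm Pl}T$. In the radiation era $G=g_{*s}/\sqrt{g_*}$, which falls from 3.3 to $G_0=2.14$ during $e^\pm$ annihilation. The coupling appears only in
\begin{equation}
K=\frac{C\,\be^{\,2}}{g^2m^{3/2}},\label{eq:K}
\end{equation}
with $C=8\pi^2\alpha G_0m_{\rm Pl}\zeta/\sqrt{45}=9.8\times10^{14}\,\mathrm{MeV}^2$.

The millicharge controls $T_\chi$. Coulomb scattering on $e^\pm$ pairs holds $T_\chi=T$ down to $T_k=40$~keV. Later only the residual electrons and the ions remain, and the DM can decouple. Annihilation then also changes $T_\chi$, because it removes pairs of selected energies. In Appendix~\ref{app:T} we show that, for every spectrum $W$, $T_\chi$ decreases monotonically in the radiation era and satisfies
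\begin{equation}
1\le\frac{T}{T_\chi}\le1+2\sqrt{T/T_c}\qquad(T<T_k),\label{eq:Tbound}
\end{equation}
where
\begin{equation}
T_c\simeq0.34\,\mathrm{keV}\Big(\frac{\eta}{10^{-5}}\Big)^4\Big(\frac{10\,\mathrm{MeV}}{m}\Big)^2 .\label{eq:Tc}
\end{equation}
We call the limit of large $T_c$ tight coupling. At $\eta=10^{-4}$ and $m=10$~MeV, for example, the two temperatures differ by less than about 2\% for $T<400$~eV.

As in Ref.~\cite{Jia}, photon exchange is left out of the annihilation amplitude, and hence out of $W$. By itself it contributes to $\int\lambda\,dN$ an amount $U_\gamma\lesssim4\,(\eta/10^{-4})^2(10\,\mathrm{MeV}/m)^2$ for Dirac DM. The contribution is 20 times smaller for a scalar and about 7 times smaller for a vector. By the triangle inequality for the amplitudes, including it lowers a bound on $\be$ derived at fraction $F$ by a relative amount of at most $\sqrt{U_\gamma F}$. For Table~\ref{tab} this is at most 16\% for fermions and about 6\% for bosons, and it scales as $\eta/m$. Photon exchange also gives a missing-energy continuum, which is additional to the signal bounded here.

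\section{Numerical analysis}

We take $10^{-3}\le\fdm\le4\times10^{-3}$. All numbers below are evaluations of the formulas displayed.

A resonance close to threshold keeps depleting the DM long after freeze-out. This lowers the required coupling, but the late annihilations distort the CMB spectrum. The fractional energy left in the distortion is \cite{Hu,Chluba}
\begin{equation}
\mathcal D=\int\omega\,(-dF),\qquad
\omega=\frac{T_D}{T}\,e^{-(T/T_\mu)^{5/2}} .\label{eq:D}
\end{equation}
Here $T_D=T\rho_D/\rho_\gamma=1.14$~eV, and $T_\mu=465$~eV corresponds to the redshift $1.98\times10^6$. The FIRAS limits $|\mu|<9\times10^{-5}$ and $|y|<1.5\times10^{-5}$ \cite{FIRAS} are used in the customary form $\mathcal D<\mathcal D_{\max}=6\times10^{-5}$. We write $T_F=T_D/\mathcal D_{\max}=19$~keV.

The optimization over spectra rests on the following comparison, proved in Appendix~\ref{app:opt} for the full nonlinear Eq.~\eqref{eq:boltz}. \emph{Fix $m$, $g$, the initial abundance and a decreasing history $T_\chi(N)$. For any spectrum $W$ there is a single narrow resonance, at some $E=\Delta\ge0$, with the same $\be$ and the same $\fdm$, whose abundance obeys}
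\begin{equation}
F_\Delta(T)\le F(T)\quad\text{at all times.}\label{eq:comp}
\end{equation}
The weight $\omega$ increases with time, so an integration by parts in Eq.~\eqref{eq:D} gives $\mathcal D\ge\mathcal D_\Delta$. The same holds for any other measure of energy release that penalizes later release more. Broad resonances, extra resonances and form factors therefore cannot improve on one narrow line.

For tight coupling and $\Delta\ll T_k$, the narrow line gives (Appendix~\ref{app:D})
\begin{equation}
F_\Delta(T)=\frac{\fdm}{\erf\sqrt{\Delta/T}},\qquad \Delta=\pi K^2\fdm^2 .\label{eq:erf}
\end{equation}
Combining Eqs.~\eqref{eq:D}--\eqref{eq:erf}, every model satisfies
\begin{equation}
K^2\fdm\,\mathcal D\ \ge\ \frac{T_D}{\pi}\,
I\!\left(\frac{\pi K^2\fdm^2}{T_\mu}\right),\label{eq:trade}
\end{equation}
with equality for the narrow line. The function $I$ is decreasing, and $I(b)\simeq1.11-1.03\sqrt b$ for small $b$. Since $K\propto\be^{\,2}$, a small missing-energy signal forces a large spectral distortion.

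The FIRAS limit now gives the floor,
\begin{equation}
\boxed{\ \be^{\,2}\ge\be^{\,2}_{\min}=\frac{g^2m^{3/2}}{C\fdm}\sqrt{\frac{\Delta_{\min}}{\pi}}\ }\label{eq:floor}
\end{equation}
where $\Delta_{\min}$ solves $\Delta=\fdm T_F\,I(\Delta/T_\mu)$. For $\fdm=0.004$, 0.003 and 0.001 one finds $\Delta_{\min}=57$, 45 and 17~eV, and
\begin{equation}
\be_{\min}=(1.9,\ 2.0,\ 2.8)\times10^{-7}\,g\Big(\frac{m}{10\,\mathrm{MeV}}\Big)^{3/4}.\label{eq:num}
\end{equation}
The approximations of Appendix~\ref{app:D} affect these values by about 5\% or less.

The floor is reached in the scalar model of Ref.~\cite{Jia}. With dark coupling $e_D$, the widths near threshold are
\begin{equation}
\Gamma_{\rm inv}=\frac{e_D^2m_{A'}}{48\pi}\Big(\frac{\Delta}{m}\Big)^{3/2},\qquad
\Gamma_{ee}=\frac{\alpha\epsilon^2m_{A'}}{3}.
\end{equation}
Take $m=30$~MeV, $\Delta=57$~eV and $\epsilon=4.2\times10^{-7}$. Then $\Gamma_{\rm inv}=1.0\times10^{-3}e_D^2$~eV and $\Gamma_{ee}=2.6\times10^{-8}$~eV. For $0.05\lesssim e_D\lesssim1$ the line is narrow and invisible, so $\be\simeq\epsilon$. Larger values of $\be$ are obtained by raising $\Delta$, which lowers $\mathcal D$. For tight coupling, Eq.~\eqref{eq:floor} is thus the exact lower boundary of the region allowed by the abundance and FIRAS.

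We can compare with earlier results at $m=30$~MeV, $\fdm=0.004$ and $g=1$. For $\xi=1.04$, the standard freeze-out estimate
\[
\fdm^{-1}\simeq1.5\,K\xi^{9/2}\sqrt{\pi/\Delta}\;\operatorname{erfc}\sqrt{\Delta/T_f},
\]
with $T_f\simeq m/22$, gives $\epsilon\simeq2\times10^{-5}$. The allowed region therefore extends about 45 times below the lowest band of Ref.~\cite{Jia}. On the other side, the criterion $\Gamma_{\rm inv}\ge\Gamma_{ee}$ of Ref.~\cite{Feng}, combined with $\Delta=\pi K^2\fdm^2$, gives $\epsilon\gtrsim5\times10^{-8}e_D^{-1/2}$. At $e_D=1$, Eq.~\eqref{eq:floor} is 70 times stronger in $\epsilon^2$. For Dirac DM, where that criterion gives no floor, we find $\be\ge8.5\times10^{-7}$.

Now we drop tight coupling. Since $\omega$ increases with time, $\mathcal D\ge\omega(T)[F(T)-\fdm]$ for every $T$. Equation~\eqref{eq:boltz} gives $(1/F)'\le\lambda$, and $1/F(T_0)\lesssim10^{-3}$ is negligible. Using Eq.~\eqref{eq:Tbound} and $\varphi e^{-E/T_\chi}\le1$, we obtain $1/F(T)\le KJ(T)$, where
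\begin{align}
J(T)&=\frac4{\sqrt{T_k}}+\int_T^{T_k}\frac{d\tilde T}{\tilde T^{3/2}}\Big(1+2\sqrt{\tilde T/T_c}\Big)^{3/2}\nonumber\\
&=\frac4{\sqrt{T_k}}+\frac4{\sqrt{T_c}}\Big[Q(t)\Big]_{t=2\sqrt{T/T_c}}^{t=2\sqrt{T_k/T_c}},\label{eq:J}\\
Q(t)&=\Big(2-\frac1t\Big)\sqrt{1+t}+\frac32\ln\frac{\sqrt{1+t}-1}{\sqrt{1+t}+1}.\nonumber
\end{align}
The first term bounds the whole period $T>T_k$, during which $G\,|dN/d\ln T|<2G_0$. Hence, for every spectrum and every $T<T_k$ in the radiation era,
\begin{equation}
\be^{\,2}\ge\frac{g^2m^{3/2}}{C\,J(T)\big[\fdm+(T/T_F)\,e^{(T/T_\mu)^{5/2}}\big]} .\label{eq:general}
\end{equation}
Table~\ref{tab} evaluates this at $T=50$~eV. Its entries lie within a factor of about 4 of the tight-coupling floor. A factor 1.4 of this gap comes from using a single temperature and remains as $T_c\to\infty$.

\begin{table}[t]
\caption{Lower limits on $\be/g$ in units of $10^{-7}$ for $\fdm=0.004$. The middle columns use Eq.~\eqref{eq:general} at $T=50$~eV, with $J$ in $\mathrm{MeV}^{-1/2}$ in parentheses. The last column is Eq.~\eqref{eq:floor}. A dash marks a charge too small for the cooling.}\label{tab}
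\begin{ruledtabular}
\begin{tabular}{ccccc}
$m$/MeV & $\eta=10^{-5}$ & $3\times10^{-5}$ & $10^{-4}$ & tight\\ \hline
10 & 0.46 (2310) & 1.1 (430) & 1.3 (304) & 1.9\\
30 & -- & 1.8 (788) & 2.8 (327) & 4.2\\
80 & -- & -- & 5.3 (389) & 8.8
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion and discussion}

We have found where the dark photon portal for millicharged DM ends. At fixed missing-energy yield, relic fraction and temperature history, one narrow resonance releases the least energy at late times. For tight coupling, this reduces all spins, dark couplings and mediator spectra to the single floor of Eq.~\eqref{eq:floor}, which is attained. For finite millicharge, Eq.~\eqref{eq:general} gives a lower limit that includes kinetic decoupling and the effect of annihilation on the DM temperature. We have not shown that this second limit is attained.

The floor is optimal with respect to two inputs, the abundance and FIRAS. Photodisintegration \cite{Braat} and annihilation in halos \cite{Belanger} may exclude points just above it, and can only raise it. For cumulative limits the effect is easy to include. Suppose that at most a fraction $X$ of all DM may annihilate below a temperature $T_*\ll T_k$. For tight coupling, Eqs.~\eqref{eq:comp} and \eqref{eq:erf} then give $\erf\sqrt{\Delta/T_*}\ge\fdm/(\fdm+X)$, and $\be_{\min}$ grows only as $\Delta^{1/4}$.

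Reaching the floor requires $\xi-1\sim10^{-6}$, and it lies far below the present NA64 and BaBar limits \cite{NA64,BaBar}. By Eq.~\eqref{eq:trade}, however, the models that are hardest to see in missing-energy searches such as LDMX \cite{LDMX} produce the largest spectral distortions. The two kinds of experiment approach the remaining region from opposite sides.

\appendix

\section{$T_\chi$ and the millicharge $\eta$}\label{app:T}

We use the coupled moment equations of Refs.~\cite{Aarssen,Binder}. Below $T_k$, inverse annihilation is negligible, $T\propto e^{-N}$ and $G=G_0$. Define
\[
r=\lambda F=-(\ln F)',\quad p=-(\ln T_\chi)',\quad w=\ln(T/T_\chi),
\]
so that $w'=p-1$. Let $\bar y\ge0$ and $V\ge0$ be the mean and variance of $E/T_\chi$ among annihilating pairs. Each annihilation removes two particles and a mean kinetic energy $(\bar y+\frac32)T_\chi$. Energy balance then gives
\begin{equation}
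p=2-h+c,\qquad c=\frac r3\Big(\bar y-\frac32\Big)\ge-\frac r2 .\label{eq:p}
\end{equation}
The Coulomb heating is $h=\sum_j(\nu_j/H)(e^w-1)$. For a plasma species $j$ of charge $Z_je$ \cite{Spitzer},
\begin{equation}
\nu_j=\frac{8\sqrt{2\pi}}{3}\,\frac{\eta^2\alpha^2Z_j^2n_j\ln\Lambda}{m\,m_j\,(T/m_j+T_\chi/m)^{3/2}} .
\end{equation}
We work to leading logarithm, with $\ln\Lambda$ constant. Since $n_j/T^3$ does not increase and $H\propto T^2$, the function $h(N,w)$ satisfies
\begin{equation}
\partial_Nh\le h/2,\qquad\partial_wh>h\qquad(w>0).\label{eq:dh}
\end{equation}

The spectrum does not depend on time. Differentiating Eq.~\eqref{eq:sv} therefore gives $(\ln\langle\sigma v\rangle)'=(\frac32-\bar y)p$ and $\bar y'=(\bar y-V)p$. With $s/H\propto T$, it follows that
\begin{align}
r'&=-r(1+r)-3cp,\label{eq:r}\\
c'&=-c(1+r)+p\Big(c+\frac r2-\frac{3c^2}{r}-\frac{rV}{3}\Big).\label{eq:c}
\end{align}
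We claim that the inequalities
\begin{equation}
0<h<2,\qquad r<\tfrac87,\qquad c<\tfrac12,\qquad p>0\label{eq:box}
\end{equation}
hold for all $T\le T_k$ in the radiation era.

\emph{Initial values.} At $T_k$ the pair density is $3.8\times10^{-5}T^3$ and $\ln\Lambda\simeq8$. This gives $\sum_j\nu_j/H\simeq1.5\times10^{15}\eta^2\,\mathrm{MeV}/m$, which exceeds $10^3$ in our range and is larger at earlier times. Thus $T_\chi=T$, $p=1$ and $h=1+c$.

For $T\le8T_k$ we have $m/T>31$, so $F_{\rm eq}\ll\fdm$. Put $\tau=T/T_k$ and $y=E/T_k$. Using $G\ge G_0$ and $|dN/d\ln T|\ge1$,
\[
\frac1{F(T_k)}\ge\frac K{\sqrt{T_k}}\int_1^8\frac{d\tau}{\tau^{3/2}}\big\langle\varphi e^{-y/\tau}\big\rangle_W .
\]
The integral is at least $1.29\langle\varphi e^{-y}\rangle_W$. Keeping only $\tau\ge2$, it is also at least $0.70\langle\varphi e^{-y/2}\rangle_W$. The first estimate gives $r<0.78$. The second, with $(y-\frac32)e^{-y/2}\le2e^{-7/4}$, gives $c<0.17$. Hence $0.6<h<1.2$, and \eqref{eq:box} holds at $T_k$.

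\emph{Persistence.} Suppose that \eqref{eq:box} first fails at some later time. At that time all the inequalities hold weakly, and at least one is an equality. In each case the derivative points strictly into the region, which is a contradiction.

(a) If $h=0$, then $w=0$ and $w'=1+c\ge3/7>0$. We may therefore assume $h>0$ in the other cases.

(b) If $h=2$, then $p=c\le\frac12$ and $w'\le-\frac12$. Equation~\eqref{eq:dh} gives $h'<h(\frac12+w')\le0$.

(c) If $r=\frac87$ and $c\ge0$, then $r'<0$ by Eq.~\eqref{eq:r}. If instead $c<0$, then $p<2-|c|$ and $|c|\le r/2<1$. Thus $-3cp<\frac32r(2-\frac r2)$, and $r'<r(2-\frac74r)=0$.

(d) If $c=\frac12$, then $0\le p\le\frac52$. Let $q=\frac12+\frac r2-\frac3{4r}$. For $q\le0$, Eq.~\eqref{eq:c} gives $c'<0$. For $q>0$ it gives
\[
c'\le-\frac{1+r}2+\frac52q=\frac34+\frac{3r}4-\frac{15}{8r}\le-\frac{15}{448}.
\]

(e) If $p=0$, then $c=h-2\le0$ and $w'=-1$. Thus $h'<0$ and $c'=-c(1+r)\ge0$, so $p'=c'-h'>0$.

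This proves \eqref{eq:box}. The constant $8/7$ is the exponent of the decoupled power-law solution for $\sigma v\propto v^{-3}$. Solutions of this type were studied in Ref.~\cite{Aarssen}, and here the exponent bounds the depletion rate for every cross section.

Finally, keep only the residual electrons in $h$ and neglect $m_e/m$. We use $n_e=1.3\times10^{-10}T^3$, $H=2.5\times10^{-22}T^2/\mathrm{MeV}$ and $\ln\Lambda=14$. The last is the Born value at $T_k$ for this density, and it is larger at lower $T$. Then $h\ge\sqrt{T_c/T}\,(T/T_\chi-1)$, with $\sqrt{T_c}=1.86\times10^9\,\eta^2\,\mathrm{MeV}^{3/2}/m$. Together with $0<h<2$, this gives Eqs.~\eqref{eq:Tbound} and \eqref{eq:Tc}.

\section{$\fdm$ and the spectrum $W$}\label{app:opt}

The proof of Eq.~\eqref{eq:comp} is a single-crossing argument, a method familiar from the theory of total positivity \cite{Karlin}. Let $\lambda_\Delta$ be Eq.~\eqref{eq:lam} with the same $K$ and with all the weight at $E=\Delta$. Let $F_\Delta$ be the corresponding solution, with $F_\Delta(T_0)=F(T_0)$. Because $F_{\rm eq}$ decreases, both solutions stay above it. The difference $\delta=F-F_\Delta$ satisfies
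\begin{equation}
(Z\delta)'=Z\,(\lambda_\Delta-\lambda)\,(F_\Delta^2-F_{\rm eq}^2),\label{eq:diff}
\end{equation}
where $Z=\exp\int\lambda(F+F_\Delta)\,dN>0$.

For $\Delta=0$ we have $\lambda_\Delta\ge\lambda$, so the final value of $F_\Delta$ is at most $\fdm$. As $\Delta\to\infty$, that final value tends to $F(T_0)\ge\fdm$. By continuity we can choose $\Delta$ so that it equals $\fdm$. Then $Z\delta$ vanishes at both ends of the evolution.

Put $\beta=1/T_\chi\ge10/m$, and define
\[
\Phi_\beta(E)=\beta E-\tfrac92\ln(1+E/2m).
\]
This function is increasing and convex in $E$. The ratio of the rates is
\[
R(\beta)=\frac{\lambda}{\lambda_\Delta}=\big\langle e^{-X_\beta}\big\rangle_W,\qquad
X_\beta=\Phi_\beta(E)-\Phi_\beta(\Delta).
\]
Take $\beta_2>\beta_1$, and let $k>0$ be the slope of $\Phi_{\beta_1}$ at $\Delta$. Convexity gives $X_{\beta_1}\ge k(E-\Delta)$ for all $E$. With $\kappa=(\beta_2-\beta_1)/k>0$, it follows that
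\[
X_{\beta_2}=X_{\beta_1}+(\beta_2-\beta_1)(E-\Delta)\le(1+\kappa)X_{\beta_1}.
\]
Jensen's inequality then yields
\begin{equation}
R(\beta_2)\ge\big\langle e^{-(1+\kappa)X_{\beta_1}}\big\rangle_W\ge R(\beta_1)^{1+\kappa}.
\end{equation}
Once $R\ge1$, it therefore remains so. The right side of Eq.~\eqref{eq:diff} is nonnegative up to some time and nonpositive afterwards. A function that starts at zero, rises, falls and ends at zero is nonnegative. Hence $\delta\ge0$, which is Eq.~\eqref{eq:comp}.

For two narrow lines with the same $\fdm$ and different $K$, the ratio of the rates is monotonic in $\beta$. The same argument shows that the line with the larger $\Delta$, and hence the larger $K$, has the smaller abundance at all times. Thus $\mathcal D_\Delta$ decreases as $\be$ increases.

\section{$\mathcal D$ and the detuning $\Delta$}\label{app:D}

For $T_\chi=T$ and $\Delta,T\ll T_k$, Eq.~\eqref{eq:boltz} integrates to
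\begin{equation}
\frac1{F_\Delta}=K\Big[\sqrt{\frac\pi\Delta}\,\erf\sqrt{\frac\Delta T}+\delta J\Big].
\end{equation}
The first term is the integral of $T^{-3/2}e^{-\Delta/T}$ extended to infinite temperature. Its limit $1/\fdm\propto K/\sqrt\Delta$ is the known scaling of Refs.~\cite{Gondolo,Feng}.

The constant $\delta J$ contains all the dependence on freeze-out and $e^\pm$ annihilation. The true contribution of $T>T_k$ lies between 0 and $4/\sqrt{T_k}$, while the first term assigns it $2/\sqrt{T_k}$. Hence $|\delta J|\le2/\sqrt{T_k}=10\,\mathrm{MeV}^{-1/2}$. At the floor, $\sqrt{\pi/\Delta}\ge235\,\mathrm{MeV}^{-1/2}$, and $\delta J$ changes $\be_{\min}$ by about 5\% at most. Dropping it gives Eq.~\eqref{eq:erf}. Smaller detunings give larger distortions by Appendix~\ref{app:opt}, so the formula is needed only near $\Delta_{\min}$. There the annihilation ends well before matter domination.

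With $y=\Delta/T$, Eq.~\eqref{eq:D} becomes $\mathcal D_\Delta=\fdm(T_D/\Delta)\,I(\Delta/T_\mu)$, where
\begin{equation}
I(b)=\int_0^\infty\!dy\,P(y)\,e^{-(b/y)^{5/2}},\quad
P=\sqrt{\frac y\pi}\,\frac{e^{-y}}{\erf^2\!\sqrt y}.
\end{equation}
An integration by parts gives
\[
I(0)=\int_0^\infty2t\,\Big(\frac1{\erf t}-1\Big)dt=1.11 .
\]
Write $\erf t=(2t/\sqrt\pi)\int_0^1e^{-t^2u^2}du$. The integral lies between $e^{-t^2/3}$ and 1, so
\[
\frac{\sqrt\pi}{4\sqrt y}\,(1-y)\le P(y)\le\frac{\sqrt\pi}{4\sqrt y}.
\]
For $0<n<5/2$ we have
\[
\int_0^\infty y^{n-1}\big[1-e^{-(b/y)^{5/2}}\big]dy=\frac{b^n}{n}\,\Gamma\Big(1-\frac{2n}5\Big).
\]
Using $n=\frac12$ and $n=\frac32$, we find
\begin{equation}
0\le I(b)-I(0)+\frac{\sqrt\pi}2\,\Gamma\Big(\frac45\Big)\sqrt b\le0.66\,b^{3/2},
\end{equation}
where $\frac{\sqrt\pi}{2}\Gamma(\frac45)=1.03$. For $b\le0.13$ the remainder changes $\be_{\min}$ by about 1\% at most. Neglecting it, $\sqrt{\Delta_{\min}}$ is the positive root of
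\begin{equation}
\Delta+1.03\,\fdm T_F\sqrt{\Delta/T_\mu}=1.11\,\fdm T_F ,
\end{equation}
which gives the values in Eq.~\eqref{eq:num}.

\end{document}
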